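\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\bf Symmetry-Protected Cancellation of\\ Cosmological Coleman-Weinberg Potentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
ABSTRACT
\end{center}
Matter coupled to the inflaton induces effective potentials which can ruin
inflation. Miao, Tan and Woodard balanced a vector boson against a fermion at
one loop on de Sitter, but the remainder was fatal unless the coupling obeyed
$q^2 < 2.4\times 10^{-6}$. We give a cancellation which holds on any slowly
varying geometry and to all orders in matter loops, and which is stable under
the renormalization group. The fields are those of $\mathcal N=4$ Yang-Mills
theory, with a minimally coupled complex inflaton and curvature coupling
$\frac14$ for the other scalars. Quadratic and plateau potentials can both be
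accommodated. At any perturbative coupling which makes the matter heavy, the
corrections are of order $H^4$ or smaller. The Coleman-Weinberg potential begins
with $3\epsilon^2H^4\ln|\varphi|/16\pi^2$, and this coefficient is exact. On de
Sitter the one loop potential is finite and falls off like $H^8/|\varphi|^4$.
We also show that no scalars, fermions and vectors with masses proportional to
$|\varphi|$ can cancel the $\epsilon^2H^4$ structure. Gravity is treated
classically.

\section{\large Introduction}

The observed primordial perturbations \cite{Planck} are well described by a
scalar which rolls slowly down its potential. We take this inflaton to be
complex,
\begin{equation}
\mathcal L = \Bigl[\frac{R}{16\pi G} - g^{\mu\nu}\partial_\mu\varphi^*
\partial_\nu\varphi - V(\varphi)\Bigr]\sqrt{-g}\;, \label{inflaton}
\end{equation}
and we write the cosmological geometry as
\begin{equation}
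ds^2=-dt^2+a^2(t)\,d\vec x\cdot d\vec x\;,\qquad H\equiv\frac{\dot a}{a}\;,
\qquad \epsilon\equiv-\frac{\dot H}{H^2}\;. \label{FRW}
\end{equation}
Couplings introduced for reheating typically give matter a mass
$M\propto|\varphi|$. Its vacuum energy then adds terms of the form $M^4\ln M$,
$H^2M^2\ln M$, $H^4\ln M,\dots$ to the potential \cite{CW,CR,Allen}. The first
two can easily overwhelm $V$ \cite{Green,MW}. The full correction is not a local
functional of the metric \cite{MW}, and the partial subtractions which have been
tried do not rescue inflation \cite{subtract}.

Miao, Tan and Woodard \cite{MTW} proposed to cancel bosons against fermions
instead. They matched the one loop $M^4\ln M$ terms of a Dirac fermion and a
vector boson of charge $q$. For the quadratic model they found that the
remainder drives the inflaton to infinity once $q^2$ exceeds
$q_*^2\simeq2.4\times10^{-6}$. They suggested that scalars with various
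curvature couplings might do better. They also pointed out that a satisfactory
scheme should follow from a symmetry, survive higher loops, and be stable under
the renormalization group. Later work supplied approximate one loop potentials
for general $\epsilon$ \cite{general}, but no such scheme.

Supersymmetry removes the $M^4$ terms, and the closest earlier results concern
what it leaves on de Sitter at one loop. Chiral multiplets induce
$H^2M^2\ln M$ \cite{Tanaka,Garbrecht1}, with a coefficient proportional to
$\frac14-\xi$, where $\xi$ is the curvature coupling of their scalars
\cite{Tanaka}. Garbrecht found that this term cancels within a massive vector
multiplet, and he left open whether that is an accident \cite{Garbrecht2}.
Recent studies of radiative stability in supergravity inflation work at one loop
and neglect curvature \cite{Ellis}.

Here we construct a scheme which meets all three requirements of \cite{MTW}, on
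a general geometry. We obtain the following results:
\begin{enumerate}
\item For $M\gg H$, matter loops of any order leave (\ref{inflaton}) unchanged
up to terms of order $H^4$. The potential can be $V=|W'(\varphi)|^2$ for any
slowly varying, even, analytic function $W$.
\item The leading Coleman-Weinberg potential is
$3\epsilon^2H^4\ln|\varphi|/16\pi^2$, to all orders in the coupling.
\item On de Sitter the one loop terms of order $M^4$, $H^2M^2$, $H^4$ and
$H^6/M^2$ all cancel.
\item The curvature structure in item 2 cannot be cancelled at one loop by any
spectrum of spins $0$, $\frac12$ and $1$ with masses proportional to
$|\varphi|$.
\end{enumerate}
Section 2 defines the model and gives the one loop computation. Section 3
extends the cancellation to all orders, and section 4 applies it to inflation.
We discuss the limits of the result in section 5. The Appendix shows that
exact cancellation is impossible even on de Sitter if all $\xi\geq0$.

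\section{\large Cancellation at One Loop}

This section establishes the cancellation by direct computation. We first
specify the matter sector and find its effective potential for an arbitrary
metric. We then evaluate the potential exactly on de Sitter. The final
subsection explains why the residual is unavoidable.

\subsection{\normalsize The model}

We start from $SU(2)$ Yang-Mills theory with $\mathcal N=4$ supersymmetry
\cite{BSS}. It contains a vector $A^a_\mu$, four Majorana fermions, and six real
scalars $X^a_I$, all in the adjoint representation ($a=1,2,3$ and
$I=1,\dots,6$). The bosonic Lagrangian is
\begin{align}
\frac{\mathcal L_B}{\sqrt{-g}} ={}& \frac{R}{16\pi G}-\frac14F^a_{\mu\nu}
F^{a\mu\nu}-\frac12D_\mu X^a_ID^\mu X^a_I \nonumber\\
&-\frac{q^2}{4}\bigl(\varepsilon^{abc}X^b_IX^c_J\bigr)^2
-\frac R2\sum_I\xi_IX^a_IX^a_I\;, \label{model}
\end{align}
where $D_\mu X^a=\partial_\mu X^a+q\varepsilon^{abc}A^b_\mu X^c$. The fermions
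have their usual covariant kinetic terms, and Yukawa couplings fixed by $q$. The
superconformal theory has $\xi_I=\frac16$. We choose instead
\begin{equation}
\xi_I=\Bigl(0,\,0,\,\frac14,\,\frac14,\,\frac14,\,\frac14\Bigr)\;. \label{xi}
\end{equation}
The average of these six numbers is still $\frac16$.

In $\mathcal N=1$ language the scalars belong to three chiral multiplets
$\Phi_j=(X_{2j-1}+iX_{2j})/\sqrt2$. We generate the inflaton potential by adding
a term to their superpotential,
\begin{equation}
\sqrt2\,q\,\varepsilon^{abc}\Phi^a_1\Phi^b_2\Phi^c_3+W(\sqrt u\,)\;,\qquad
u\equiv\Phi_1^a\Phi_1^a\;, \label{super}
\end{equation}
with $W$ even and analytic. The inflaton is $\varphi\equiv\Phi^3_1$. When the
other fields vanish the Lagrangian is exactly (\ref{inflaton}), with
$V=|W'(\varphi)|^2$. The fields with $a=3$ are light. Those with $a=1,2$ acquire
the mass
\begin{equation}
M^2=2q^2|\varphi|^2\;,
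\end{equation}
so $q$ is normalized as in \cite{MTW}. They comprise two massive vectors, four
Dirac fermions and ten real scalars.

Several ingredients have precedents. A protected operator of dimension two was
used to offset the conformal mass of a brane inflaton in \cite{Baumann}. The
values $0$ and $\frac14$ occur for vector multiplets and hypermultiplets in
topologically twisted gauge theories \cite{Witten}, although we make no twist.
Writing a general inflaton potential as a perfect square is familiar from
supergravity \cite{KLR}.

\subsection{\normalsize The effective potential on any geometry}

As in \cite{MTW}, the Coleman-Weinberg potential $V_{\rm eff}$ is defined by the
force which the massive fields exert on a constant $\varphi$, with the classical
potential switched off. We restore $W$ and the derivatives of $\varphi$ in
section 3. Because $\xi_1=\xi_2=0$, constant $\varphi$ solves the classical
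matter equations for every metric.

Rotate the background to $\bar X^3_1=\sqrt2|\varphi|$ and add the gauge fixing
term $-\frac12(\nabla^\mu A^a_\mu+q\varepsilon^{abc}\bar X^b_IX^c_I)^2\sqrt{-g}$,
which removes the vector-scalar mixing. After squaring the Dirac operator, every
field with $a=1,2$ has a kinetic operator $-\Box+E+M^2$ with the same $M$. Here
$E=R^\mu{}_\nu$ for the vector, $E=\xi_IR$ for the scalars, $E=0$ for the ghosts
and $E=\frac14R$ for the fermions.

Let $K(s;x,x)$ be the heat kernel of $-\Box+E$. Let ${\rm Str}$ denote the sum
over components for one value of $a$, with ghosts and fermions counted
negatively. The two values of $a$ cancel the factor of $\frac12$ from the
Gaussian integral, so
\begin{equation}
\frac{\partial V_{\rm eff}}{\partial M^2}=\int_0^\infty\!ds\,e^{-sM^2}\,
{\rm Str}\,K(s;x,x)\;,\qquad {\rm Str}\,K\sim\frac1{(4\pi s)^2}
\sum_{j\geq0}b_js^j\;. \label{proper}
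\end{equation}
The first three coefficients are \cite{Vassilevich} $b_0={\rm Str}\,1$,
$b_1={\rm Str}(\frac16R-E)$ and
\begin{equation}
b_2={\rm Str}\Bigl[\frac{R_{\mu\nu\rho\sigma}^2-R_{\mu\nu}^2}{180}
+\frac12\Bigl(\frac R6-E\Bigr)^2+\frac{\Omega_{\mu\nu}\Omega^{\mu\nu}}{12}
+\frac16\Box\Bigl(\frac R5-E\Bigr)\Bigr]\;, \label{b2}
\end{equation}
where $\Omega_{\mu\nu}=[\nabla_\mu,\nabla_\nu]$. The trace of
$\Omega_{\mu\nu}\Omega^{\mu\nu}$ is $-R^2_{\mu\nu\rho\sigma}$ for a vector and
$-\frac12R^2_{\mu\nu\rho\sigma}$ for a Dirac spinor. The signed traces are
therefore
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccc}
 & $1$ & $E$ & $E^2$ & $\Omega_{\mu\nu}\Omega^{\mu\nu}$\\ \hline
$A_\mu$ & $4$ & $R$ & $R_{\mu\nu}^2$ & $-R^2_{\mu\nu\rho\sigma}$\\
$X_1,X_2$ & $2$ & $0$ & $0$ & $0$\\
ghosts & $-2$ & $0$ & $0$ & $0$\\
$X_3,\dots,X_6$ & $4$ & $R$ & $\frac14R^2$ & $0$\\
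two Dirac fermions & $-8$ & $-2R$ & $-\frac12R^2$ & $+R^2_{\mu\nu\rho\sigma}$\\
\hline
sum & $0$ & $0$ & $R^2_{\mu\nu}-\frac14R^2$ & $0$
\end{tabular}
\end{center}
The only surviving entry is the square of the traceless Ricci tensor
$S_{\mu\nu}\equiv R_{\mu\nu}-\frac14g_{\mu\nu}R$. Hence
\begin{equation}
b_0=b_1=0\;,\qquad b_2=\frac12S_{\mu\nu}S^{\mu\nu}\;. \label{bs}
\end{equation}
The integral (\ref{proper}) converges at $s=0$, so neither a quartic nor a
conformal counterterm is needed. Integrating term by term gives
\begin{equation}
V_{\rm eff}\sim\frac{S_{\mu\nu}S^{\mu\nu}}{32\pi^2}\ln\Bigl(\frac{M^2}{\mu^2}
\Bigr)-\frac1{16\pi^2}\sum_{j\geq3}\frac{(j-3)!\,b_j}{M^{2j-4}}\;, \label{Vgen}
\end{equation}
where $\mu$ is an integration constant.

The geometry (\ref{FRW}) has $R=6(2-\epsilon)H^2$ and
$R_{\mu\nu}^2=12(3-3\epsilon+\epsilon^2)H^4$, so
$S_{\mu\nu}S^{\mu\nu}=3\epsilon^2H^4$. For arbitrary $\epsilon(t)$ we obtain
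\begin{equation}
V_{\rm eff}=\frac{3\epsilon^2H^4}{32\pi^2}\ln\Bigl(\frac{2q^2|\varphi|^2}{\mu^2}
\Bigr)+O\Bigl(\frac{H^6}{M^2}\Bigr)\;. \label{VFRW}
\end{equation}
The coupling constant drops out of the leading force.

\subsection{\normalsize The exact result on de Sitter}

The Bunch-Davies result follows from the 4-sphere of volume $8\pi^2/3H^4$. In
units of $H^2$ the spectra are as follows \cite{Allen,CH}. A scalar has
eigenvalues $\ell(\ell+1)-2+12\xi$ with degeneracy
$\frac16\ell(\ell+1)(2\ell+1)$, for $\ell\geq1$. A transverse vector has
eigenvalues $\ell(\ell+1)$ with degeneracy $\frac12(\ell-1)(\ell+2)(2\ell+1)$,
for $\ell\geq2$. The squared Dirac operator has eigenvalues $\ell^2$ with
degeneracy $\frac43(\ell^3-\ell)$, for $\ell\geq2$.

A massive vector consists of $A_\mu$, the Goldstone field $X_1$ and the ghosts.
The longitudinal modes of $A_\mu$ have the spectrum of a minimally coupled
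scalar without its constant mode. The heat trace of a massive vector is thus
that of the transverse modes minus one. With $\tau=H^2s$ and
$\Theta(\tau)\equiv\sum_{\ell\geq0}(2\ell+1)e^{-\ell(\ell+1)\tau}$, the three
heat traces are
\begin{equation}
K_\xi=-\frac16e^{(2-12\xi)\tau}\Theta'\;,\quad K_V=-\frac12\Theta'-\Theta\;,\quad
K_D=\frac43\sum_{\ell\geq2}(\ell^3-\ell)e^{-\ell^2\tau}\;. \label{traces}
\end{equation}
Fixing the integration constant so that the potential vanishes for
$M\to\infty$, we have
\begin{equation}
V_{\rm eff}=-\frac{3H^4}{8\pi^2}\int_0^\infty\frac{d\tau}{\tau}\,
e^{-\tau M^2/H^2}\mathcal K(\tau)\;,\quad
\mathcal K\equiv K_V+K_0+4K_{1/4}-2K_D\;. \label{VdS}
\end{equation}

The Euler-Maclaurin formula gives the small $\tau$ expansions in terms of the
Hurwitz and Riemann zeta functions,
\begin{align}
\Theta&\sim e^{\tau/4}\Bigl[\frac1\tau+2\sum_{j\geq0}\frac{(-\tau)^j}{j!}
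\zeta\bigl(-1-2j,\tfrac12\bigr)\Bigr] \nonumber\\
&=\frac1\tau+\frac13+\frac{\tau}{15}+\frac{4\tau^2}{315}+\frac{\tau^3}{315}
+\frac{4\tau^4}{3465}+\frac{382\tau^5}{675675}+\frac{232\tau^6}{675675}+\dots\;,
\label{Theta}\\
K_D&\sim\frac43\Bigl[\frac1{2\tau^2}-\frac1{2\tau}+\sum_{j\geq0}
\frac{(-\tau)^j}{j!}\Bigl(\zeta(-3-2j)-\zeta(-1-2j)\Bigr)\Bigr]\;. \label{KD}
\end{align}
The coefficients of $6\tau^2$ times each trace are
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|ccccc}
 & $1$ & $\tau$ & $\tau^2$ & $\tau^3$ & $\tau^4$\\ \hline
$K_V$ & $3$ & $-6$ & $-\frac{11}5$ & $-\frac{10}{21}$ & $-\frac{11}{105}$\\
$K_0$ & $1$ & $2$ & $\frac{29}{15}$ & $\frac{74}{63}$ & $\frac{149}{315}$\\
$K_{1/4}$ & $1$ & $-1$ & $\frac{13}{30}$ & $-\frac{79}{630}$ & $\frac{61}{2520}$\\
$K_D$ & $4$ & $-4$ & $\frac{11}{15}$ & $\frac{31}{315}$ & $\frac{41}{1260}$\\ \hline
$\mathcal K$ & $0$ & $0$ & $0$ & $0$ & $\frac25$
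\end{tabular}
\end{center}
The first three zeros confirm (\ref{bs}).\footnote{The $K_D$ row reproduces the
logarithms of the fermionic large field expansion in \cite{MTW}, including the
coefficient $\frac{11}{60}$. The vector coefficient $\frac{19}{60}$ quoted there
follows from $K_V+1$, which counts only transverse modes. The constant mode is
required for agreement with the local formula (\ref{b2}); see also
\cite{Anninos}. It affects only the $H^4\ln M$ term.} The fourth removes the
$H^6/M^2$ term as well. Since $\mathcal K\to\tau^2/15$, the large field limit is
\begin{equation}
V_{\rm eff}=-\frac{H^8}{40\pi^2M^4}+O\Bigl(\frac{H^{10}}{M^6}\Bigr)\;.
\label{H8}
\end{equation}
At large $\tau$ the constants in $K_V$ and $K_0$ cancel, leaving
$\mathcal K\to4e^{-3\tau}$. Hence $\int d\tau\,|\mathcal K|/\tau$ is finite.
The potential (\ref{VdS}) is therefore bounded by a fixed multiple of $H^4$ for
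every $q$ and $\varphi$, including the small field regime.

\subsection{\normalsize Why the residual cannot be removed}

Consider $N_0$ real scalars with any curvature couplings, $N_{1/2}$ Dirac
fermions and $N_1$ massive vectors, whose masses are arbitrary multiples of
$|\varphi|$. Their four-derivative contribution to
$|\varphi|\,\partial V_{\rm eff}/\partial|\varphi|$ is $1/16\pi^2$ times the sum
of (\ref{b2}) over all fields. The Weyl tensor vanishes for (\ref{FRW}), so
$R^2_{\mu\nu\rho\sigma}=2S_{\mu\nu}^2+\frac16R^2$. The coefficient of
$S^2_{\mu\nu}$ in (\ref{b2}) is then $\frac1{180}$ for a scalar,
$-\frac4{180}+\frac1{12}=\frac{11}{180}$ for a Dirac fermion, and
$\frac3{180}+\frac12-\frac16=\frac{63}{180}$ for a massive vector. The
four-derivative force is
\begin{equation}
16\pi^2|\varphi|\frac{\partial V_{\rm eff}}{\partial|\varphi|}
=\frac{N_0+11N_{1/2}+63N_1}{180}\,S_{\mu\nu}S^{\mu\nu}+c_1R^2+c_2\Box R\;.
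\label{nogo}
\end{equation}
Only $c_1$ and $c_2$ depend on the curvature couplings. Bosons and fermions
contribute to the first term with the same sign. The other two terms cannot
cancel it for all expansion histories, because they vanish for $\epsilon=2$ and
it does not. Our model has $c_1=c_2=0$, so it retains only the structure which
every such model must have.

\section{\large Cancellation to All Orders}

We now show that higher loops, a varying inflaton and the classical potential
do not undo the cancellation. We first organize the effective Lagrangian and
state the known properties of the undeformed theory that we need. We then
determine every term larger than $H^4$. Finally we show that the coefficient in
(\ref{VFRW}) is exact.

\subsection{\normalsize The effective Lagrangian}

Our model is the superconformal theory plus two deformations. One is $W$. The
other is
\begin{equation}
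\Delta\mathcal L=-\frac12J_{IJ}X^a_IX^a_J\sqrt{-g}\;,\qquad
J_{IJ}=\frac R{12}\,{\rm diag}(-2,-2,1,1,1,1)\;. \label{J}
\end{equation}
Because $J_{IJ}$ is traceless, it couples only to the traceless part
$\mathcal O_{IJ}$ of $X^a_IX^a_J$. We regard $J_{IJ}(x)$ as an independent
source and insert the value (\ref{J}) at the end.

Suppose that $M$ greatly exceeds the rates at which the background changes, and
that the massive fields start in the adiabatic vacuum. Integrating them out
gives a local Lagrangian for the light fields, as an asymptotic series in $1/M$.
We need the part which involves only the metric and the light scalars $Y_I$.
Classically $Y_I=X^3_I$, and $\varphi=(Y_1+iY_2)/\sqrt2$. We assign {\it weight}
one to each derivative and to each power of $W$ or $W^*$, and weight two to each
curvature and to $J$. Section 4 shows that a term of weight $w$ is at most of
order $H^wM^{4-w}$ when it comes from loops. The dangerous terms are those with
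$w<4$.

We use four established properties of the undeformed theory, which hold for
every $q$. We assume a renormalization scheme which respects them.
\begin{enumerate}
\item[(i)] The theory is superconformal, with an $SO(6)$ symmetry acting on the
index $I$, and $q$ does not run \cite{finite,DF}. On a curved background it is
Weyl invariant up to a c-number anomaly, which has weight four.
\item[(ii)] Every constant $Y_I$ is a flat space vacuum. The two-derivative
action of the light fields is that of a free $\mathcal N=4$ multiplet
\cite{Seiberg}.
\item[(iii)] $\mathcal O_{IJ}$ is the lowest component of the stress tensor
multiplet. It has dimension exactly two, and the chiral operators $u^j$ have
dimension exactly $2j$ \cite{DF}.
\item[(iv)] The coefficients of the Weyl anomaly, including the one quadratic in
the source of $\mathcal O_{IJ}$, equal their free field values \cite{anomaly}.
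\end{enumerate}
Supersymmetry is broken by the geometry (\ref{FRW}). We use it only in flat
space, to fix coefficients in a covariant Lagrangian which are the same for
every geometry.

\subsection{\normalsize Terms of weight less than four}

{\it Weight zero.} This is the flat space potential of the undeformed theory,
which vanishes by (ii).

{\it Odd weights.} Lorentz invariance requires an even number of derivatives, so
these terms are odd in $W$. Consider the transformation which sends $X\to-X$ and
multiplies each left-handed fermion by $i$. It preserves (\ref{model}) and the
Yukawa couplings. The terms linear in $W$ are a fermion bilinear times
$\partial^2W/\partial\Phi_1^a\partial\Phi_1^b$, the product
$(\varepsilon^{abc}\Phi_2^b\Phi_3^c)^*\,\partial W/\partial\Phi_1^a$, and their
conjugates. They all change sign because $W$ is even. The transformation is
therefore equivalent to $W\to-W$. Its effect $Y\to-Y$ on the light scalars is
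undone by a gauge rotation through $\pi$ about the $a=1$ axis. Hence the
Lagrangian of the light scalars is even in $W$, and all odd weights vanish.

{\it Weight two.} There are four possible structures,
\begin{equation}
\frac{\mathcal L_2}{\sqrt{-g}}=-\frac12Z_{IJ}(Y)\,\partial_\mu Y_I\partial^\mu Y_J
-Rf(Y)-\frac12J_{IJ}h_{IJ}(Y)-v(Y)\;,
\end{equation}
where $v$ is quadratic in $W$ and the other functions are independent of it. We
determine them in turn.

By (ii) we can define $Y_I$ so that $Z_{IJ}=\delta_{IJ}$.

The anomaly has weight four, so the first two terms must together be Weyl
invariant. This is true for $f=\frac1{12}Y_IY_I$. Any addition $\Delta f$ must
have dimension two, and it would change the Lagrangian by $6\Delta f\,\Box\sigma$
under $\delta g_{\mu\nu}=2\sigma g_{\mu\nu}$. Hence $\Delta f=0$.

The function $h_{IJ}$ is the flat space expectation value of $\mathcal O_{IJ}$.
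By (iii) and $SO(6)$ covariance it is a constant times the traceless part of
$Y_IY_J$. Supersymmetry fixes the normalization of $\mathcal O_{IJ}$ relative to
the stress tensor. The low energy stress tensor is that of the free multiplet by
(ii), so the constant is one. In particular $\langle u\rangle=\varphi^2$,
because $u$ is a component of $\mathcal O_{IJ}$.

The function $v$ can be computed in flat space with $J=0$, where the action has
$\mathcal N=1$ supersymmetry. For constant scalars the Lagrangian of the light
auxiliary fields $F^j$ takes the form
\begin{equation}
\bigl[\delta_{jk}+O(W)\bigr]F^jF^{k*}+\bigl(F^j\partial_jW_{\rm eff}+{\rm c.c.}
\bigr)+O(F^3)\;.
\end{equation}
To first order in $W$, the effective superpotential $W_{\rm eff}$ is the
expectation value of $W(\sqrt u\,)$ in the undeformed theory. Correlators of
chiral operators are independent of position, so cluster decomposition gives
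$\langle u^j\rangle=\langle u\rangle^j=\varphi^{2j}$. Thus
$W_{\rm eff}=W(\varphi)+O(W^2)$. Eliminating the auxiliary fields gives
$v=|W'(\varphi)|^2$.

We now insert (\ref{J}). To all orders in $q$ the result is
\begin{align}
\frac{\mathcal L_{\rm eff}}{\sqrt{-g}}={}&\frac R{16\pi G}
-\partial_\mu\varphi^*\partial^\mu\varphi-|W'(\varphi)|^2 \nonumber\\
&-\frac12\sum_{I=3}^6\Bigl[\partial_\mu Y_I\partial^\mu Y_I+\frac R4Y_I^2\Bigr]
+\bigl(\mbox{weight}\geq4\bigr)\;. \label{main}
\end{align}
This is the classical Lagrangian, and it is our main result. No correction of
the form $|\varphi|^4$, $R|\varphi|^2$, $|\partial\varphi|^2$ or $V(\varphi)$
appears, with or without logarithms. Nothing displayed in (\ref{main}) depends on
the renormalization scale, so the $\xi_I$ and $V$ do not run at this weight.

The argument used only the tracelessness of $J$, that is, $\sum_I\xi_I=1$. The
$SO(6)$ symmetry prevents a trace from being generated. The particular values
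(\ref{xi}) serve to make the inflaton minimally coupled and to produce the
additional cancellations of section 2.

Loops of the light fields are to be computed from (\ref{main}). Through weight
two this is the model (\ref{inflaton}) plus free fields. At leading order those
loops are therefore the ones which would be present with no coupling to matter,
and they do not depend on $q$.

\subsection{\normalsize The potential at weight four}

We set $W=0$ and apply Weyl anomaly matching \cite{matching}. Under
$\delta g_{\mu\nu}=2\sigma g_{\mu\nu}$, $\delta Y=-\sigma Y$ and
$\delta J=-2\sigma J$, the effective action of one free multiplet changes by
$\int d^4x\sqrt{-g}\,\sigma\mathcal A/16\pi^2$. From (\ref{b2}),
\begin{equation}
\mathcal A=\frac14\bigl(C_{\mu\nu\rho\sigma}^2-\mathcal G\bigr)
+\frac12J_{IJ}J_{IJ}=\frac12R_{\mu\nu}^2-\frac16R^2+\frac12J_{IJ}J_{IJ}\;,
\end{equation}
where $C_{\mu\nu\rho\sigma}$ is the Weyl tensor and $\mathcal G$ is the
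Gauss-Bonnet scalar. The source (\ref{J}) has $J_{IJ}J_{IJ}=\frac1{12}R^2$,
which gives $\mathcal A=\frac12S_{\mu\nu}S^{\mu\nu}$.

By (iv) the anomaly of the $SU(2)$ theory is $3\mathcal A$ for every $q$. It is
determined by ultraviolet counterterms, so it does not depend on $Y_I$. Loops of
the light multiplet supply $\mathcal A$. The weight four action must supply the
remaining $2\mathcal A$. With $\rho^2\equiv Y_IY_I$, the general solution of this
condition is \cite{matching}
\begin{equation}
\Gamma_4=-\frac1{8\pi^2}\int d^4x\sqrt{-g}\,\Bigl[\mathcal A\ln\Bigl(\frac\rho\mu
\Bigr)+O\bigl((\partial\rho)^2\bigr)\Bigr]+\Gamma_{\rm inv}\;. \label{WZ}
\end{equation}
Here $\Gamma_{\rm inv}$ is a local functional of the Weyl invariants
$\hat g_{\mu\nu}=\rho^2g_{\mu\nu}$, $\hat J=J/\rho^2$ and $\hat Y=Y/\rho$.

To find the force we vary $\rho(x)$ about a constant, with $\hat Y$ fixed in the
inflaton plane. Terms quadratic in $\partial\rho$ do not contribute. Within
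$\Gamma_{\rm inv}$, the topological terms and those quadratic in the Weyl tensor
or in $\hat J$ are independent of $\rho$. This leaves $\hat R^2$ and
$\hat R\hat J_{IJ}\hat Y_I\hat Y_J$. Since $\rho^2\hat R=R-6\Box\rho/\rho$ and
$J\propto R$, each gives a force proportional to $\Box R/\rho$.

A force of this form depends on the choice of field variable. The redefinition
$\rho\to\rho+\beta R/\rho$ adds $\beta R\,\Box\rho/\rho$ to (\ref{main}), and so
shifts the force by $\beta\Box R/\rho$. Choosing $\beta$ to remove it leaves
\begin{equation}
|\varphi|\frac{\partial V_{\rm eff}}{\partial|\varphi|}
=\frac{S_{\mu\nu}S^{\mu\nu}}{16\pi^2}+\bigl(\mbox{weight}\geq6\bigr)
\label{exact}
\end{equation}
to all orders in $q$. This agrees with the direct computation (\ref{Vgen}).

\section{\large Consequences for Inflation}

In this section we compare the surviving corrections with the classical terms.
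We first describe the classical trajectories for a quadratic and a plateau
potential. We then use power counting to find the size of the quantum effects.

\subsection{\normalsize The classical trajectories}

We adopt the dimensionless variables of \cite{MTW}, which are
$\phi=\sqrt{8\pi G}\,|\varphi|$, $\chi=\sqrt{8\pi G}\,H$ and $U=(8\pi G)^2V$. A
prime on $\phi$ denotes $d/d\ln a$. For real $W$ and real $\varphi$, with
$Y_3,\dots,Y_6=0$, the Lagrangian (\ref{main}) gives
\begin{equation}
\phi''+(3-\epsilon)\phi'+\frac1{2\chi^2}\frac{dU}{d\phi}=0\;,\qquad
\chi^2=\frac U{3-\epsilon}\;,\qquad\epsilon=\phi'^2\;. \label{eom}
\end{equation}
The choice $W'\propto\varphi$ gives $U=k^2\phi^2$, the model studied in
\cite{MTW}. The choice $W'\propto\tanh(\sqrt{8\pi G/3}\,\varphi)$ gives the
plateau $U=U_0\tanh^2(\phi/\sqrt3)$ of \cite{KL}. At $N$ e-foldings before the
end of inflation it predicts $1-n_s\simeq2/N$ and $r\simeq12/N^2$.

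Neither trajectory has a tachyonic transverse direction. The fields
$Y_3,\dots,Y_6$ have mass-squared $\frac14R=\frac32(2-\epsilon)H^2>0$. Giving
$\varphi$ a small imaginary part $y$ changes $V$ by $y^2(W''^2-W'W''')$, which is
positive in both cases.

\subsection{\normalsize The size of the quantum corrections}

In both models $|\varphi^{j-2}W^{(j)}|=O(H)$ for each $j\geq1$, as long as
$\phi\gtrsim1$. This is what we mean by a slowly varying $W$. Each time
derivative also costs at most a factor of order $H$. Rescaling the matter fields
by $1/q$ puts an overall $1/q^2$ in front of their action and leaves the
combinations $\varphi^{j-2}W^{(j)}$ unchanged. A term of weight $w$ from $L$
loops is therefore of order
\begin{equation}
\frac{H^4}{16\pi^2}\Bigl(\frac{q^2}{16\pi^2}\Bigr)^{L-1}\Bigl(\frac HM\Bigr)^{w-4},
\label{count}
\end{equation}
up to logarithms and numerical factors. There are no tree contributions, because
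the massive fields are charged and couple in pairs to the light ones.

Section 3 showed that $w\geq4$. The energy density and pressure thus change by
$O(H^4/16\pi^2)$, and the force on the inflaton changes by
$O(H^4/16\pi^2|\varphi|)$. This includes the weight four terms containing $W$ or
$\partial\varphi$, whose numerical coefficients we have not computed. All of
these terms are to be treated as perturbations, so they add no degrees of
freedom \cite{Simon}.

In slow roll $dU/d\phi\simeq6\chi^2\sqrt\epsilon$, and the scalar power spectrum
is $\Delta^2_{\mathcal R}\simeq\chi^2/8\pi^2\epsilon$. The fractional corrections
to the three equations (\ref{eom}) are then at most of order
\begin{equation}
\frac{\delta(dU/d\phi)}{dU/d\phi}\sim\frac{\sqrt\epsilon}{12\phi}\,
\Delta^2_{\mathcal R}\;,\qquad\frac{\delta\chi^2}{\chi^2}\sim\epsilon\,
\Delta^2_{\mathcal R}\;,\qquad\frac{\delta\epsilon}\epsilon\sim
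\Delta^2_{\mathcal R}\;. \label{frac}
\end{equation}
These contain no power of $q$. They are controlled by
$\Delta^2_{\mathcal R}$, which is about $2\times10^{-9}$ on observed scales
\cite{Planck}. The plateau is therefore protected as well as the quadratic
model is.

For a direct comparison take the parameters of \cite{MTW}, which are
$k^2=4\times10^{-11}$ and $\phi=20$, with $\chi^2\simeq\frac13k^2\phi^2$ and
$\epsilon\simeq1/\phi^2$. Then $M^2/H^2\simeq6q^2/k^2$, so our expansion applies
for $q^2\gg10^{-11}$. The fractional correction to the force in that paper is
$(q^2/q_*^2)^2$. It reaches one at $q^2=2.4\times10^{-6}$ and exceeds $10^3$ at
$q^2=10^{-4}$. At either coupling the estimate (\ref{frac}) gives
\begin{equation}
\frac{\delta(dU/d\phi)}{dU/d\phi}\sim\frac{k^2\phi^2}{288\pi^2}
\simeq6\times10^{-12}\;.
\end{equation}
The Coleman-Weinberg term (\ref{exact}) accounts for only
$k^2/96\pi^2\phi^2\simeq10^{-16}$. Matter loops produce no runaway at any
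perturbative coupling.

\section{\large Conclusions}

Miao, Tan and Woodard suggested that scalars with suitable curvature couplings
could make Bose-Fermi cancellation work \cite{MTW}. The model
(\ref{model})--(\ref{super}) shows that they can, and that the cancellation can
meet all three of their requirements. It is enforced by the superconformal and
$SO(6)$ symmetries of the undeformed theory, it holds at every loop order, and
its parameters do not run. Equation (\ref{main}) is not tied to de Sitter or to
constant $\varphi$. What remains of the Coleman-Weinberg potential is
(\ref{exact}), which is of second order in $\epsilon$ and which (\ref{nogo})
shows to be unavoidable in form. The further cancellation (\ref{H8}) on de
Sitter has been shown only at one loop.

Two limitations should be kept in mind. First, we have followed \cite{MTW} in
omitting graviton loops. Our supersymmetry is not local, so graviton exchange
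inside a matter loop can be expected to induce terms like
$8\pi G\,M^6/(16\pi^2)^2$. This dimensional estimate competes with the quadratic
potential at $\phi=20$ when $q^2\sim10^{-4}$. Controlling such terms presumably
requires an embedding in supergravity, which we have not constructed.

Second, the matter in our model is an $SU(2)$ gauge sector rather than the
Standard Model. When inflation ends and $\varphi$ approaches zero, the expansion
in $1/M$ fails and the massive quanta can be produced resonantly \cite{KLS}. We
have not computed this process. Passing the energy on to known particles
requires further couplings, and their effects must be assessed separately.

\section{Appendix: \large No Exact Cancellation on de Sitter}

The obstruction (\ref{nogo}) vanishes for $\epsilon=0$, so one might hope to
cancel the de Sitter potential completely. We show that this is impossible at
one loop for any finite, nonempty set of fermions, massive vectors and scalars
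with $\xi\geq0$, all with masses proportional to $|\varphi|$. The condition on
$\xi$ says that no scalar is tachyonic at $\varphi=0$.

A field whose signed heat trace is $(6\tau^2)^{-1}\sum_j\beta_j\tau^j$
contributes $-4!\,\beta_7H^{14}/32\pi^2M^{10}$ to the large field expansion. It
suffices to show that $\beta_7<0$ for every field. From
(\ref{traces}), (\ref{Theta}) and (\ref{KD}), the vector and Dirac values are
\begin{equation}
\beta_7^V=-\frac{3\cdot464}{225225}-\frac{6\cdot382}{675675}\;,\qquad
\beta_7^D=-\frac1{15}\Bigl(\frac1{12}+\frac{691}{32760}\Bigr)\;.
\end{equation}
For a scalar, $\beta_7=-P(d)$ with $d=12\xi-2\geq-2$ and
\begin{equation}
P(d)=\frac{d^7}{5040}-\frac{d^5}{1800}+\frac{d^4}{945}-\frac{d^3}{630}
+\frac{8d^2}{3465}-\frac{382\,d}{135135}+\frac{464}{225225}\;.
\end{equation}
For $-2\leq d\leq0$ the last four terms have a positive sum. The first three sum
to at least $d^4(\frac1{945}-\frac{|d|}{4200})\geq0$. For $d\geq0$, comparing
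coefficients gives
\begin{align}
P(d)\geq{}&d^3\Bigl(\frac{d^4}{5040}-\frac{d^2}{1800}+\frac1{2500}\Bigr)
+d^2\Bigl(\frac{d^2}{945}-\frac d{500}+\frac1{1000}\Bigr) \nonumber\\
&+\Bigl(\frac{d^2}{800}-\frac{3d}{1000}+\frac1{500}\Bigr)\;.
\end{align}
Each bracket is a quadratic, in $d^2$ or in $d$, with negative discriminant. So
$P(d)>0$ for all $d\geq-2$. Every field contributes positively to the
$H^{14}/|\varphi|^{10}$ term, and no choice of couplings can cancel it.

\end{document}
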